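\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{{\sf m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coinv}{coinv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The $q$-Tsetlin library, one book at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-Tsetlin library of Ayyer, Brauner, de Gier and Schilling is a Markov chain on permutations,
or on words, in which the type $A$ Iwahori--Hecke algebra brings a letter to the front.
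Its stationary distribution, spectrum and mixing time bounds were obtained by passing to flags over a
finite field and using semigroup theory. We give short direct proofs, valid for all real $q\geqslant1$.
They rest on operators that delete one letter. These operators $q$-commute, and each turns the library
into a lazy library with one book fewer and new weights. We also find that the chain is always
diagonalizable, and that for $q>1$ and equal rates it mixes in $O(n)$ steps, below the conjectured
order $n\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a card shuffle can be solved exactly, there is usually an algebraic reason. A basic example is the
\emph{Tsetlin library}, in which $n$ books stand on a shelf and book $i$ is moved to the front with
probability $x_i$. Its stationary distribution is that of sampling the books without
replacement~\cite{Tsetlin,Hendricks}. Its eigenvalues are the subset sums of the $x_i$, with derangement
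numbers as multiplicities~\cite{Donnelly,KR,Phatarfod}. Bidigare--Hanlon--Rockmore~\cite{BHR},
Brown--Diaconis~\cite{BD} and Brown~\cite{Brown} explained these facts through hyperplane arrangements
and left regular bands, and~\cite{Brown} contains a $q$-analogue on flags in $\F_q^n$.

\subsection{$q$-deformations of the Tsetlin library}
Another $q$-analogue arises when adjacent transpositions are replaced by generators of the Hecke algebra.
The unweighted operator was studied in~\cite{Lusztig,IO,ABCCL}; see~\cite{AW} for the mixing of related
reversible shuffles. Ayyer, Brauner, de Gier and Schilling~\cite{ABGS} introduced the weighted chain, the
\emph{$q$-Tsetlin library}, on permutations, words and flags. They determined its stationary distribution
and spectrum, and bounded its mixing time.

Their proof, the only one we know of, starts from flags, where $q$ must be a prime power. It applies
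semigroup theory there, descends to permutations and words through two layers of projections and
inclusions, and interpolates in $q$. The multiplicities are imported from the case $q=1$.
We prove these theorems by working with words directly, and use none of these steps.

\subsection{Our methods}
Let $\partial_a$ be the operator that brings the letter $a$ to the front by the Hecke action and then
erases it. Writing $\T_y$ for the library with weights $y$, we prove two identities:
\[
 \partial_b\partial_a=q\,\partial_a\partial_b\quad(a<b),
 \qquad\qquad
 \partial_a(v\T_y)=(\partial_av)\bigl(y_a+\T_{y^{(a)}}\bigr),
\]
where $y^{(a)}_b=y_b+(q-1)y_{\min(a,b)}$. The first yields an eigenbasis. The second yields the
stationary distribution and the mixing bounds, each by one induction.

Several ingredients are known. The $\partial_a$ are braided partial derivatives in the sense of
Majid~\cite{Majid}, whose theory includes the product rule and the $q$-commutation; we reprove both.
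For constant weights, the second identity is a case of a product formula of
Isaev--Ogievetsky~\cite{IO}. Deletion operators at $q=1$ appear in the work of Dieker--Saliola~\cite{DS},
and eigenvectors of unweighted shuffles are built from kernels of smaller shuffles in~\cite{DS,BCR,ABCCL}.
What we add is the rule $y\mapsto y^{(a)}$ and the application to the weighted chain.

Flags play no part in these proofs. To cover all three chains of~\cite{ABGS}, we treat them in separate short
subsections. The results there are essentially specializations of Brown's~\cite{Brown}, and the coupling
we use for them is that of~\cite{BD,Brown}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{s:results} defines the chains and states the results.
\item Section~\ref{s:deletion} proves the two identities.
\item Section~\ref{s:spectrum} diagonalizes the chains.
\item Section~\ref{s:stationary} finds the stationary distributions.
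\item Section~\ref{s:mixing} bounds the mixing times.
\end{itemize}

\section{Definitions and statements of main results}\label{s:results}

Unless stated otherwise, $q\geqslant1$ is real. Put $[k]_q=1+q+\dots+q^{k-1}$ and
$[k]_q!=[1]_q\cdots[k]_q$.

\subsection{$q$-Tsetlin library on permutations and words}
Let $W_\m$ be the set of words of \emph{content} $\m=(m_1,\dots,m_\ell)$, that is, with $m_a\geqslant0$
copies of each letter $a$. Their length is $n=|\m|$. Let $V_\m=\C W_\m$, and extend concatenation
bilinearly. We compare contents entrywise, write $e_a$ for the content of the letter $a$, and identify a
set of letters with its indicator vector. Permutations are the case $\m=(1,\dots,1)$.

The Hecke generator $T_i$ acts from the right on the letters in positions $i$ and $i+1$ by
\begin{equation}\label{e:hecke}
 bc\longmapsto\begin{cases} q\,cb&\text{if }c\leqslant b,\\ cb+(q-1)\,bc&\text{if }c>b.\end{cases}
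\end{equation}
These operators satisfy the braid relations $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ and $T_iT_j=T_jT_i$ for
$|i-j|>1$. Given weights $y=(y_1,\dots,y_\ell)$, let $X_y$ multiply a word $w$ by $y_{w_1}$, and set
\[
 D=\sum_{i=1}^nT_{i-1}\cdots T_1,\qquad \T_y=DX_y.
\]
Both send the empty word to $0$. For a content $\alpha$ whose letters are
$b_1\geqslant\dots\geqslant b_k$, put
\begin{equation}\label{e:lambda}
 g_a(\alpha)=q^{\alpha_{a+1}+\dots+\alpha_\ell}[\alpha_a]_q,\qquad
 \lambda_\alpha(y)=\sum_ag_a(\alpha)\,y_a=y_{b_1}+qy_{b_2}+\dots+q^{k-1}y_{b_k}.
\end{equation}
If $u$ is a word of content $\alpha$, we also write $\lambda(u)$ for $\lambda_\alpha(y)$.

Now let all $m_a$ be positive, let $x_1,\dots,x_\ell$ be probabilities with sum $1$, and take
$y_a=x_a/g_a(\m)$, so that $\lambda_\m(y)=1$. Then $\T_y$ is a stochastic matrix on $W_\m$,
by~\eqref{e:rowsum} below. This is the \emph{$q$-Tsetlin library} of~\cite{ABGS}. For permutations,
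\[
 y_i=\frac{x_i}{q^{n-i}},\qquad
 \lambda_S=\sum_{j=1}^k\frac{x_{i_j}}{q^{n-i_j-j+1}}\quad\text{for }S=\{i_1>\dots>i_k\}\subseteq[n].
\]

\subsubsection{Stationary distribution}
Let $\coinv(w)$ count the pairs $i<j$ with $w_i<w_j$.

\begin{theorem}\label{t:stationary}
If all $x_a>0$, the $q$-Tsetlin library on $W_\m$ has a unique stationary distribution, namely
\begin{equation}\label{e:psi}
 \Psi_w=q^{\coinv(w)}\prod_{a=1}^\ell[m_a]_q!\;\prod_{k=1}^n
 \frac{\lambda(w_1\dots w_k)-\lambda(w_1\dots w_{k-1})}{\lambda(w)-\lambda(w_1\dots w_{k-1})},
\end{equation}
where $\lambda(w)=1$. Each numerator and denominator is positive, and the $\Psi_w$ sum to $1$.
\end{theorem}

Remark~\ref{r:kappa} converts~\eqref{e:psi} to the notation of~\cite{ABGS}.

\subsubsection{Eigenvalues}
The \emph{standardization} of a word is the permutation obtained by numbering its $1$'s from left to
right, then its $2$'s, and so on. Let $d_\m$ count the words in $W_\m$ whose standardization has no fixed
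point. For a set of $k$ letters this is the derangement number $d_k$. In general it is the number of poset
derangements~\cite{AKS} of a union of chains of sizes $m_1,\dots,m_\ell$, which is the description
used in~\cite{ABGS}.

\begin{theorem}\label{t:spectrum}
For all complex $q$ and $y$, the characteristic polynomial of $\T_y$ on $V_\m$ is
\[
 \prod_{\alpha\leqslant\m}\bigl(z-\lambda_\alpha(y)\bigr)^{d_{\m-\alpha}}.
\]
In particular, on permutations $\lambda_S$ has multiplicity $d_{n-|S|}$. The operator $\T_y$ is
diagonalizable whenever the $\lambda_\alpha(y)$ are distinct, and also whenever $q\geqslant1$ and
$y\geqslant0$.
\end{theorem}

\subsection{$q$-Tsetlin library on flags}\label{ss:flags}
Here $q$ is a prime power. Give a line $L\subseteq\F_q^n$ the weight $y_L=y_i=x_i/q^{n-i}$ if its
\emph{leading index}, the position of its first nonzero coordinate, is $i$. For a complete flag
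$F=(U_0\subset\dots\subset U_n)$, let $L\cdot F$ consist of the distinct spaces among
$0,L,L+U_1,\dots,L+U_n$. The chain moves from $F$ to $L\cdot F$ with probability $y_L$. We take this as the
definition; for its expression through the Hecke algebra, see~\cite[Proposition~4.10]{ABCCL}.

The \emph{pivots} of a subspace $U$ are the leading indices of its lines. Row echelon form gives two facts
about a pivot set $S=\{i_1>\dots>i_k\}$. First, $q^{j-1}$ lines of $U$ have leading index $i_j$, so the
lines of $U$ have total weight $\lambda_S$. Second, the number of subspaces with pivot set $S$ is
\[
 N_S=q^{(n-i_1)+(n-1-i_2)+\dots+(n-k+1-i_k)}.
\]
A flag has \emph{type} $\pi$ if each $U_k$ has pivots $\{\pi_1,\dots,\pi_k\}$; such flags form the double
coset $[\pi]$ of~\cite{ABGS}. Let $d_n(q)=[n]_q!\sum_{k=0}^n(-1)^kq^{\binom k2}/[k]_q!$ be the
$q$-derangement number.

\begin{theorem}\label{t:flags}
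The $q$-Tsetlin library on flags has the following properties.
\begin{enumerate}
\item It is diagonalizable, with an eigenvalue $\lambda_S$ of multiplicity $N_S\,d_{n-|S|}(q)$ for each
$S\subseteq[n]$.
\item If all $x_i>0$, its stationary distribution is unique and gives each flag of type $\pi$ the probability
\[
 \prod_{k=1}^n\frac{\lambda(\pi_1\dots\pi_k)-\lambda(\pi_1\dots\pi_{k-1})}{1-\lambda(\pi_1\dots\pi_{k-1})}.
\]
\end{enumerate}
\end{theorem}

\subsection{Convergence to stationarity}
Let $d(t)$ be the total variation distance to stationarity after $t$ steps, from the worst initial state.
For fixed $0<\epsilon<1/2$, the \emph{mixing time} is the least $t$ with $d(t)\leqslant\epsilon$.

\begin{theorem}\label{t:mixing}
If all $x_i>0$, the $q$-Tsetlin libraries on permutations and on flags satisfy
\begin{equation}\label{e:bound}
 d(t)\leqslant\sum_{j=1}^nq^{j-1}(1-\rho_j)^t,\qquad
 \rho_j=x_j+(1-q^{-1})(x_1+\dots+x_{j-1}).
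\end{equation}
For $x_i=p^{n-i}/[n]_p$, with $p>0$ and $q$ fixed, the mixing time is
\begin{enumerate}
\item $O(n)$ if $q>1$ and $p\geqslant1$;
\item $O(p^n)$ if $q=1$ and $p>1$;
\item $O(n\log n)$ if $q=p=1$;
\item $O(p^{-n})$ if $q\geqslant1$ and $p<1$.
\end{enumerate}
\end{theorem}

These are the bounds of~\cite[Section~2.5]{ABGS}, except when $q>p=1$. There~\cite{ABGS} gives
$O(n\log n)$ and conjectures that this is sharp, which part (1) disproves.

\section{Relationship between libraries of different sizes}\label{s:deletion}

\subsection{Definition of the deletion operators}
Define linear maps $\partial_a\colon V_\m\to V_{\m-e_a}$, with $\partial_a=0$ if $m_a=0$, by sorting the
terms of $vD$ according to their first letter:
\begin{equation}\label{e:def}
 vD=\sum_aa\,\partial_av,\qquad\text{so that}\qquad v\T_y=\sum_ay_a\,a\,\partial_av.
\end{equation}

\begin{example}
We have $123\,D=(q^2-q+1)\,123+(q-1)\,132+q\,213+312$. Hence
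$\partial_1(123)=(q^2-q+1)\,23+(q-1)\,32$, while $\partial_2(123)=q\,13$ and $\partial_3(123)=12$.
\end{example}

Let $\sigma(v)$ denote the sum of the coefficients of $v$.

\begin{lemma}\label{l:basic}
For letters $a,b$ and $v\in V_\m$,
\begin{align}
 \partial_a(bv)&=\begin{cases}
 q\,b\,\partial_av&\text{if }a<b,\\
 b\,\partial_av&\text{if }a>b,\\
 v+q\,a\,\partial_av+(q-1)\sum_{c>a}c\,\partial_cv&\text{if }a=b,
 \end{cases}\label{e:leibniz}\\
 \sigma(\partial_av)&=g_a(\m)\,\sigma(v),\label{e:mass}\\
 \partial_b\partial_av&=q\,\partial_a\partial_bv\qquad\text{if }a<b.\label{e:commute}
\end{align}
\end{lemma}

\begin{proof}
Put $C_i=T_{i-1}\cdots T_1$ for $i\geqslant1$ and $C_j'=T_{j-1}\cdots T_2$ for $j\geqslant2$. Then
$D'=\sum_jC'_j$ acts as $D$ on the letters after the first, and $D=1+D'T_1$. Thus
$(bv)D=bv+\sum_c(bc\,\partial_cv)T_1$, and~\eqref{e:hecke} gives~\eqref{e:leibniz}.

Identity~\eqref{e:mass} holds for the empty word, and~\eqref{e:leibniz} carries it from a word $w\in W_\m$
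to $bw$. This is immediate for $a\neq b$. For $a=b$, put $N=m_{a+1}+\dots+m_\ell$. Then
$\sum_{c>a}g_c(\m)=[N]_q$, and
\[
 1+q\,g_a(\m)+(q-1)[N]_q=q^N[m_a+1]_q=g_a(\m+e_a).
\]

For~\eqref{e:commute} we may assume $n\geqslant2$. The braid relations give $C_iT_k=T_{k-1}C_i$ for
$2\leqslant k<i$. Hence $C_iC_j'=C_{j-1}C_i=C_{j-1}C'_iT_1$ for $2\leqslant j\leqslant i$, and therefore
\[
 DD'=\sum_{i<j}C_iC'_j\,(1+T_1).
\]
For $a<b$ and any word $u$, the operator $1+T_1$ sends both $abu$ and $bau$ to $(q\,ab+ba)u$. So throughout
its image, the coefficient of $abu$ is $q$ times that of $bau$. Apply this to
$vDD'=\sum_{a,b}ab\,\partial_b\partial_av$.
\end{proof}

By~\eqref{e:def} and~\eqref{e:mass},
\begin{equation}\label{e:rowsum}
 \sigma(v\T_y)=\lambda_\m(y)\,\sigma(v)\qquad(v\in V_\m).
\end{equation}
For $y\geqslant0$, the operator $\T_y$ on $V_\m$ is thus $\lambda_\m(y)$ times a stochastic matrix.
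In particular, some probability vector $u$ satisfies $u\T_y=\lambda_\m(y)u$.

\subsection{The intertwining relation}
Recall that $y^{(a)}_b=y_b+(q-1)y_{\min(a,b)}$. If $y$ is positive or nonnegative, then so is $y^{(a)}$.

\begin{prop}\label{p:intertwine}
For every letter $a$, vector $v$ and content $\alpha$,
\begin{align}
 \partial_a(v\T_y)&=(\partial_av)\bigl(y_a+\T_{y^{(a)}}\bigr),\label{e:intertwine}\\
 \lambda_{\alpha+e_a}(y)&=y_a+\lambda_\alpha(y^{(a)}).\label{e:shift}
\end{align}
\end{prop}

\begin{proof}
Apply~\eqref{e:leibniz} to $v\T_y=\sum_by_b\,b\,\partial_bv$, and then use~\eqref{e:commute}:
\begin{align*}
 \partial_a(v\T_y)
 &=\sum_{b<a}y_b\,b\,\partial_a\partial_bv+\sum_{b>a}qy_b\,b\,\partial_a\partial_bv
 +y_a\Bigl(\partial_av+q\,a\,\partial_a\partial_av+(q-1)\sum_{b>a}b\,\partial_b\partial_av\Bigr)\\
 &=y_a\,\partial_av+\sum_{b\leqslant a}qy_b\,b\,\partial_b\partial_av
 +\sum_{b>a}\bigl(y_b+(q-1)y_a\bigr)\,b\,\partial_b\partial_av.
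\end{align*}
This is~\eqref{e:intertwine}. For~\eqref{e:shift}, take $v\in W_{\alpha+e_a}$, apply $\sigma$
to~\eqref{e:intertwine}, and cancel $g_a(\alpha+e_a)>0$.
\end{proof}

\section{Characteristic polynomial of the $q$-Tsetlin library}\label{s:spectrum}

\subsection{Characteristic polynomial for permutations and words}
Let $K_\m\subseteq V_\m$ be the common kernel of the $\partial_a$. If $v\in K_\m$, then
\eqref{e:leibniz} and induction on the length of $u$ give
\begin{equation}\label{e:inert}
 \partial_a(uv)=(\partial_au)\,v,\qquad\text{and hence}\qquad(uv)\T_y=(u\T_y)\,v.
\end{equation}
So a stationary vector of a smaller library, followed by an element of the kernel, is an eigenvector.
We show that there are enough of these.

\begin{prop}\label{p:decomp}
For each $\alpha\leqslant\m$, fix $u_\alpha\in V_\alpha$ with $\sigma(u_\alpha)=1$. Then every element of
$V_\m$ is uniquely of the form $\sum_{\alpha\leqslant\m}u_\alpha v_\alpha$ with
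$v_\alpha\in K_{\m-\alpha}$.
\end{prop}

\begin{proof}
Write $\partial^\beta=\partial_1^{\beta_1}\cdots\partial_\ell^{\beta_\ell}$. By~\eqref{e:inert}
and~\eqref{e:mass}, there are constants $c_\alpha>0$ such that, for $v\in K_{\m-\alpha}$,
\begin{equation}\label{e:triangular}
 \partial^\alpha(u_\alpha v)=c_\alpha v,\qquad
 \partial^\beta(u_\alpha v)=0\quad\text{if }\beta\not\leqslant\alpha.
\end{equation}
If $\sum u_\alpha v_\alpha=0$ and $\beta$ is maximal with $v_\beta\neq0$, then applying $\partial^\beta$
gives $c_\beta v_\beta=0$, a contradiction. This proves uniqueness.

For existence, let $Z_k\subseteq V_\m$ be the common kernel of the $\partial^\beta$ with $|\beta|=k$, so that
$Z_0=0$ and $Z_{n+1}=V_\m$. Let $v\in Z_{k+1}$. If $|\alpha|=k$, then
$\partial^\alpha v\in K_{\m-\alpha}$, because $\partial_a\partial^\alpha$ is a multiple of
$\partial^{\alpha+e_a}$ by~\eqref{e:commute}. By~\eqref{e:triangular},
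\[
 v-\sum_{\alpha\leqslant\m,\ |\alpha|=k}c_\alpha^{-1}u_\alpha\,\partial^\alpha v\in Z_k,
\]
and induction on $k$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:derange}
We have $\dim K_\m=d_\m$.
\end{lemma}

\begin{proof}
Proposition~\ref{p:decomp} gives $|W_\m|=\sum_{\alpha\leqslant\m}\dim K_{\m-\alpha}$. This recursion
determines the dimensions, so it suffices to show that $|W_\m|=\sum_{\alpha\leqslant\m}d_{\m-\alpha}$.
For permutations, this is the count by set of fixed points. For words it is a consequence of the
Gessel--Reutenauer bijection~\cite{GR}, and can be seen directly as follows.

Call a letter of a word \emph{fixed} if its position is a fixed point of the standardization. Deleting a
fixed letter does not change which other letters are fixed. If a word has $N$ letters smaller than $a$, then
a copy of $a$ is fixed exactly when $N$ letters different from $a$ precede it. So a fixed $a$ can be inserted
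into any word, and the resulting word is unique. Deleting all fixed letters is therefore a bijection from the
words in $W_\m$ whose fixed letters have content $\alpha$ to the words counted by $d_{\m-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spectrum}]
Let $q\geqslant1$ and $y\geqslant0$. Choose probability vectors $u_\alpha\in V_\alpha$ with
$u_\alpha\T_y=\lambda_\alpha(y)u_\alpha$. By~\eqref{e:inert}, $\T_y$ acts on $u_\alpha K_{\m-\alpha}$ as the
scalar $\lambda_\alpha(y)$. By Proposition~\ref{p:decomp} and Lemma~\ref{l:derange}, these spaces have
dimensions $d_{\m-\alpha}$ and direct sum $V_\m$. So $\T_y$ is diagonalizable with the stated characteristic
polynomial, and $\prod_{\alpha\leqslant\m}(\T_y-\lambda_\alpha(y))=0$. The last two statements are polynomial
identities in $q$ and $y$, so they hold for all complex values. The product identity gives diagonalizability
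when the $\lambda_\alpha(y)$ are distinct.
\end{proof}

\subsection{Characteristic polynomial for flags}
The same argument works with subspaces in place of contents.

\begin{proof}[Proof of Theorem~\ref{t:flags}(1)]
Let $E=\F_q^n$. For subspaces $U\subseteq U'$, let $\partial^{U'}$ send a flag of $E/U$ to its image in
$E/U'$, with repetitions removed. These maps compose transitively. Let $K_U$ be the space of linear
combinations of flags of $E/U$ killed by every $\partial^{U'}$ with $U'\supsetneq U$. The operator
$G\mapsto\sum_{L\subseteq U}y_L\,L\cdot G$ on flags of $U$ is nonnegative with row sums $\lambda_S$, where
$S$ is the pivot set of $U$. Let $u_U$ be a probability vector that is a left eigenvector for $\lambda_S$.

A flag $G$ of $U$ and a flag $H$ of $E/U$ concatenate to a flag $GH$ of $E$. The flag $\partial^{U'}(GH)$
depends on $H$ only through $\partial^{U+U'}H$. Hence, for $v\in K_U$,
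\[
 \partial^U(u_Uv)=v,\qquad\partial^{U'}(u_Uv)=0\quad\text{if }U'\not\subseteq U.
\]
This is~\eqref{e:triangular}, and the proof of Proposition~\ref{p:decomp}, with $\dim U$ for $|\alpha|$,
shows that the flags of $E$ span $\bigoplus_Uu_UK_U$. Since $L\cdot F$ is $L$ followed by $\partial^LF$, a line
$L\not\subseteq U$ kills $u_Uv$. A line $L\subseteq U$ sends it to $(L\cdot u_U)v$. So the chain acts on
$u_UK_U$ as $\lambda_S$.

Finally, $\dim K_U=k_r$ depends only on $r=n-\dim U$, and $[n]_q!=\sum_r\binom nr_qk_r$ for all $n$.
By $q$-binomial inversion, $k_r=d_r(q)$. There are $N_S$ subspaces $U$ for each $S$.
\end{proof}

\section{The stationary distribution}\label{s:stationary}

\subsection{Stationary distribution for permutations and words}
For arbitrary weights $y>0$, let $\Psi_w(y)$ denote the right side of~\eqref{e:psi}.

\begin{proof}[Proof of Theorem~\ref{t:stationary}]
Let $aw\in W_\m$. The factor $k=1$ of $\Psi_{aw}(y)$ is $y_a/\lambda_\m(y)$. By~\eqref{e:shift}, the later
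numerators and denominators are exactly those of $\Psi_w(y^{(a)})$, so all are positive by induction.
The two prefactors differ by the factor $g_a(\m)$. Thus
\begin{equation}\label{e:recursion}
 \Psi_{aw}(y)=\frac{y_a\,g_a(\m)}{\lambda_\m(y)}\,\Psi_w(y^{(a)}).
\end{equation}

We show by induction on $n$, for all $y>0$, that $u\in V_\m$ and $u\T_y=\lambda_\m(y)u$ imply
$u=\sigma(u)\Psi(y)$. This is clear for $n=0$. For $aw\in W_\m$, Proposition~\ref{p:intertwine} gives
\[
 (\partial_au)\,\T_{y^{(a)}}=\lambda_{\m-e_a}(y^{(a)})\,\partial_au.
\]
By induction and~\eqref{e:mass}, $\partial_au=g_a(\m)\,\sigma(u)\,\Psi(y^{(a)})$. Comparing the coefficients
of $aw$ in $\lambda_\m(y)u=\sum_by_b\,b\,\partial_bu$ and using~\eqref{e:recursion}, we get
$u_{aw}=\sigma(u)\Psi_{aw}(y)$.

Every finite Markov chain has a stationary distribution, and here it must equal $\Psi$.
\end{proof}

\begin{remark}\label{r:kappa}
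The formulas of~\cite[Sections~2.2 and~2.3]{ABGS} use $\kappa(u)=q^{n-r}\lambda(u)$ for words $u$ of length
$r$. Let $p_k$ be the first position holding a letter smaller than $w_k$, or $k$ if no such letter precedes
$w_k$. We claim that
\[
 \Psi_w=q^{-\inv(w)}\prod_aq^{-\binom{m_a}2}[m_a]_q!\;\prod_{k=1}^{n-1}
 \frac{\kappa(w_{p_k}\dots w_k)-q^{-1}\kappa(w_{p_k}\dots w_{k-1})}{1-q^{k-n-1}\kappa(w_1\dots w_{k-1})}.
\]
The denominators are those of~\eqref{e:psi}, whose factor $k=n$ equals $1$. For the numerators, let $u$ have
letters $b_1\geqslant\dots\geqslant b_r$, of which $s$ are at least $c$. By~\eqref{e:lambda},
\begin{equation}\label{e:increment}
 \lambda(uc)-\lambda(u)=q^sy_c+(q-1)\sum_{i>s}q^{i-1}y_{b_i}.
\end{equation}
Adding to $u$ a letter that is at least $c$ multiplies~\eqref{e:increment} by $q$. Applied to
$w_1,\dots,w_{p_k-1}$, this shows that the $k$-th numerator above is $q^{n-k}$ times that of~\eqref{e:psi}.
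The claim follows from $\inv(w)+\coinv(w)+\sum_a\binom{m_a}2=\binom n2$.

This is the formula of~\cite{ABGS}, up to one correction for words. The exponent $-\binom{m_a}2$ is printed
there as $-m_a+1$. The two agree for $m_a\leqslant2$, but the latter would give the only word of $W_{(3)}$
probability $q$. Also,~\eqref{e:increment} is the numerator $f$ in their formula for flags.
\end{remark}

\subsection{Stationary distribution for flags}\label{ss:coupling}

\begin{proof}[Proof of Theorem~\ref{t:flags}(2)]
Draw lines $L_1,L_2,\dots$ independently with probabilities $y_L$. Almost surely, the distinct spaces among
$0,L_1,L_1+L_2,\dots$ form a complete flag $F_\infty$. After $t$ steps from $F$, the chain has the law of
$L_1\cdot(L_2\cdots(L_t\cdot F))$, and this flag equals $F_\infty$ once $L_1,\dots,L_t$ span $\F_q^n$.
So the law of $F_\infty$ is the unique stationary distribution. Let $(U_k)$ be a flag of type $\pi$, and
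suppose that $F_\infty$ agrees with it up to $U_{k-1}$. The first line drawn outside $U_{k-1}$ lies in $U_k$
with probability equal to the $k$-th factor in the theorem.
\end{proof}

\section{Convergence to stationarity}\label{s:mixing}

Let $\|v\|$ be the sum of the absolute values of the coefficients of $v$. For a set $S$ of letters, put
$h_j(S)=q^{\#\{b\in S\,:\,b<j\}}$.

\begin{lemma}\label{l:decay}
Let $y\geqslant0$ and $c\geqslant0$, and let $v\in V_S$ satisfy $\sigma(v)=0$. Then for all $t\geqslant0$,
\[
 \|v(c+\T_y)^t\|\leqslant\|v\|\sum_{j\in S}h_j(S)\bigl(c+\lambda_{S\setminus j}(y)\bigr)^t.
\]
\end{lemma}

\begin{proof}
We induct on $t$, for all $S,y,c,v$ at once. For $t=0$ the sum is at least $1$ unless $S$ is empty, and then
$v=0$. By~\eqref{e:def} and~\eqref{e:intertwine},
\[
 v(c+\T_y)^{t+1}=c\,v(c+\T_y)^t
 +\sum_{a\in S}y_a\,a\,\Bigl((\partial_av)\bigl(c+y_a+\T_{y^{(a)}}\bigr)^t\Bigr).
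\]
The matrix of $\partial_a$ is nonnegative, so~\eqref{e:mass} gives $\|\partial_av\|\leqslant g_a(S)\|v\|$ as
well as $\sigma(\partial_av)=0$. Apply the induction hypothesis to each term, and note that
$y_a+\lambda_{S\setminus\{a,j\}}(y^{(a)})=\lambda_{S\setminus j}(y)$ by~\eqref{e:shift}. We obtain
\[
 \|v(c+\T_y)^{t+1}\|\leqslant\|v\|\sum_{j\in S}
 \Bigl(c\,h_j(S)+\sum_{a\in S\setminus j}y_a\,g_a(S)\,h_j(S\setminus a)\Bigr)
 \bigl(c+\lambda_{S\setminus j}(y)\bigr)^t.
\]
Now $g_a(S)h_j(S\setminus a)=g_a(S\setminus j)h_j(S)$, since both sides equal $g_a(S)h_j(S)/q$ if $a<j$ and
$g_a(S)h_j(S)$ if $a>j$. So the large bracket equals $h_j(S)(c+\lambda_{S\setminus j}(y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
We have $\lambda_{[n]\setminus j}=q^{-1}\sum_{i<j}x_i+\sum_{i>j}x_i=1-\rho_j$. For permutations,
\eqref{e:bound} is Lemma~\ref{l:decay} with $S=[n]$, $c=0$ and $v=\frac12(\pi-\Psi)$, where $\pi$ is the
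initial state. For flags, Section~\ref{ss:coupling} shows that $d(t)$ is at most the probability that
$L_1,\dots,L_t$ lie in a common hyperplane. There are $q^{j-1}$ hyperplanes with pivot set $[n]\setminus j$,
so~\eqref{e:bound} is a union bound.

Now use $1-\rho_j\leqslant e^{-\rho_j}$. In case (3) this gives $d(t)\leqslant ne^{-t/n}$, as required.
In case (1) the $x_i$ are weakly decreasing, so $x_1+\dots+x_j\geqslant j/n$. In cases (2) and (4) we use
$\rho_j\geqslant x_j$. The resulting estimates are
\[
\begin{array}{cllll}
 (1)&\rho_j\geqslant(1-q^{-1})j/n,&\text{so }t\geqslant Cn&\text{implies}
   &d(t)\leqslant\sum_{j\geqslant1}q^{j-1}e^{-C(1-q^{-1})j};\\[2mm]
 (2)&\rho_j\geqslant(p-1)p^{-j},&\text{so }t\geqslant Cp^n&\text{implies}
   &d(t)\leqslant\sum_{i\geqslant0}e^{-C(p-1)p^i};\\[2mm]
 (4)&\rho_j\geqslant(1-p)p^{n-j},&\text{so }t\geqslant Cp^{-n}&\text{implies}
   &d(t)\leqslant\sum_{j\geqslant1}q^{j-1}e^{-C(1-p)p^{-j}}.
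\end{array}
\]
Each series is independent of $n$ and converges for large $C$. By dominated convergence, it tends to $0$ as
$C\to\infty$.
\end{proof}

\begin{remark}
On permutations, the order $n$ in case (1) cannot be improved. One step moves each letter at most one place to
the right, and any letter may start in front. So if $d(t)\leqslant\epsilon$, each letter lies in the first
$t+1$ places with stationary probability at least $1-\epsilon$. Summing over the letters gives
$t+1\geqslant(1-\epsilon)n$.
\end{remark}

\end{document}
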